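\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\k{\Bbbk}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\sB}{\mathsf B}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Monomial operads and the limits of Anick chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal model of an associative algebra with finitely many monomial relations is generated by Anick chains, which are recognised by a finite automaton. We determine how much of this survives for operads. Our main result is that minimal models of monomial operads with relations of weight at most four simulate arbitrary computations in linear space. Consequently, over every field, the Poincar\'e series of a finitely presented non-symmetric monomial operad may be differentially transcendental, and no algorithm decides whether two such operads have the same Betti numbers. The bound four is sharp: for relations of weight at most three we construct an analogue of Anick chains, and the Poincar\'e series is algebraic. For relations of any weight, we give a formula for the minimal model and an optimal Triangle Lemma, and show that finite generation of the minimal model is decidable in the non-symmetric case.
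\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context of the problem}
Gr\"obner bases reduce many questions about an algebra to the case of monomial relations, and for associative algebras that case is completely understood. The homology of a finitely presented monomial algebra has a basis of Anick chains \cite{An86,GHZ}, and the differential of the minimal model is a sum over factorisations of chains \cite{Tam}. Chains are paths in a finite graph \cite{Ufn}. The Poincar\'e series is rational, by a theorem of Backelin \cite{Ba78}, who proved the same for commutative monomial algebras \cite{Ba82}.

Dotsenko and Tamaroff \cite{DT} showed that each model of a monomial algebra yields a Diamond Lemma, the minimal model giving the most economical one. They singled out two open problems for monomial operads: to describe the minimal model explicitly, and, as a first step, to determine its generators of degree two. The first problem is still listed as open in the recent paper \cite[Sec.~2.4]{Kh}. The purpose of this article is to answer both.

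\subsection*{From words to trees}
Dotsenko and Khoroshkin \cite{DK} constructed the inclusion--exclusion model of a monomial operad, and Malbos and Ren \cite{MR} constructed a resolution generated by overlappings. In general, neither is minimal. Iyudu and Vlassopoulos \cite{IV} related the bar homology to monomial quotients of Grassmann algebras. Their examples, and one of Sk\"oldberg reported in \cite{DT}, show that a single tree monomial can carry several generators of the minimal model, in different degrees.

These examples leave room for an analogue of Anick chains in which the generators are trees with decorations from a finite set, subject to local rules. Normal monomials have such a description, and for that reason the Hilbert series of a finitely presented non-symmetric monomial operad is algebraic \cite{KP}. A description of this kind for the generators of the minimal model would make the Poincar\'e series algebraic too.

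\subsection*{Computation inside a minimal model}
We prove that such a description exists when all relations have at most three vertices, and that none exists in general when four vertices are allowed. Write $\sB_\cP(z,t)$ for the series counting the generators of the minimal model of $\cP$ by weight and homological degree. For every language $L$ decidable in deterministic linear space, we construct an integer $r$ and two monomial operads $\cP^\pm$, with relations of weight at most four, such that
\[
\sB_{\cP^+}(z,t)-\sB_{\cP^-}(z,t)=(1+t)\sum_{w\in L}z^{r(|w|+2)}\,t^{(r-2)(|w|+2)-1}.
\]
Thus the analogue of Backelin's theorem fails for operads, even if ``rational'' is weakened to ``differentially algebraic'', and equality of Betti numbers is undecidable. Both statements also hold for operads with two binary generators.

The proof has two parts. We first find a tree monomial whose homology counts the cycles in the configuration graph of a Turing machine. The Poincar\'e series, however, also receives contributions from all the incomplete versions of that tree, whose homology we cannot compute. The second part arranges that these contributions cancel exactly between $\cP^+$ and $\cP^-$.

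\subsection*{Structure of the paper}
We begin with a formula for the minimal model of any monomial operad (Theorem~\ref{th:model}). Its components are minimal free resolutions of Stanley--Reisner rings (Proposition~\ref{prop:SR}), and its generators of degree two give the optimal Triangle Lemma (Theorem~\ref{th:triangle}). We then construct chains for cubic relations (Theorem~\ref{th:cubic}) and prove that finite generation of the minimal model is decidable (Theorem~\ref{th:finite}). The main result is Theorem~\ref{th:main}, and its consequences are collected in Corollary~\ref{cor:main}. The last section discusses other types of operads and the cases we leave open.

\subsection*{Precursors}
Anick \cite{An85} proved that equality of Hilbert series is undecidable for finitely presented graded algebras; non-monomial relations are essential there. Theorem~\ref{th:model} is an application of homological perturbation \cite{GLS}, parallel to the resolutions of monomial ideals of Eagon, Miller and Ordog \cite{EMO}, and we claim no novelty for its method. The idea of simulating a machine by changing one letter at a time, in words constrained on adjacent letters, comes from Wrochna \cite{Wr}. Hardness of the homology of the clique complex of an arbitrary graph was proved by Adamaszek and Stacho \cite{AS}, by Crichigno and Kohler \cite{CK}, and by Rudolph \cite{Ru}, who obtained $\mathsf{PSPACE}$-completeness. We do not use these hardness results, since all our complexes must come from one finite set of relations.

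\section{Conventions}

The ground field $\k$ is arbitrary. Operads are non-symmetric or shuffle operads without operations of arity zero \cite{BD}. Statements about generating series and algorithms concern non-symmetric operads, as does all of Section~\ref{sec:machines}. The free operad on $V$ is denoted by $\cT(V)$.

Trees have the root at the bottom. The \emph{weight} $\wt(T)$ of a tree monomial $T$ is its number of vertices. The word \emph{edge} always means an internal edge, and $E(T)$ is the set of edges. A \emph{monomial operad} is an operad $\cP=\cT(X)/(W)$, where $X$ is a finite set of generators of homological degree zero and $W$ is a finite set of tree monomials of weight at least two.

Let $E$ be a finite set. The exterior algebra $\Lambda(E)$ is a complex, with differential given by left multiplication by the sum of all generators. A family $\cS$ of subsets of $E$ is \emph{convex} if $A\subseteq B\subseteq C$ and $A,C\in\cS$ imply $B\in\cS$. The monomials indexed by a convex family span a subquotient complex $C(\cS)$. We write $H^j(\cS)$ for its cohomology in cardinality $j$. For a simplicial complex, this is the reduced cohomology in dimension $j-1$.

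\section{Minimal models and the Triangle Lemma}

\subsection{The inclusion--exclusion model}
We first recall the construction of \cite{DK}.

\begin{definition}[Relators and covers]
A \emph{relator} in a tree monomial $T$ is an occurrence of an element of $W$ as a divisor of $T$. We identify it with its set of edges, and write $R(T)$ for the set of relators. A \emph{cover} of $T$ is a set of relators whose union is $E(T)$. The simplicial complex $\Delta(T)$ consists of the subsets of $E(T)$ that contain no relator.
\end{definition}

Let $\mathcal I_T=\Lambda(R(T))$, with generators of degree one and with the derivation $D$ that sends each of them to $1$. Grafting trees and multiplying exterior monomials makes $\mathcal I=\bigoplus_T\mathcal I_T$ a differential graded operad. The complex $\mathcal I_T$ is acyclic unless $R(T)$ is empty, so $H_\bullet(\mathcal I)=\cP$.

Given a set of relators, cut $T$ at the edges that they miss. This writes the set uniquely as a composite of covers. Hence $\mathcal I=\cT(U)$, where $U=\bigoplus_TU_T$, the sum is over trees of positive weight, and $U_T$ is spanned by the covers of $T$. On $U$ we have $D=d_0+d_+$, where $d_0$ preserves each $U_T$ and $d_+$ takes decomposable values.

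\subsection{The minimal model}
Choose graded decompositions
\[
U_T=V_T\oplus K_T\oplus d_0K_T,\qquad \ker d_0=V_T\oplus d_0K_T.
\]
In characteristic zero there is a canonical choice: take orthogonal complements over $\mathbb Q$, with covers orthonormal. In any characteristic one may order the covers and use Gaussian elimination. Let $V=\bigoplus_T V_T$, and let $p\colon U\to V$ be the projection. Let $h$ be the inverse of $d_0\colon K\to d_0K$, extended by zero on $V\oplus K$.

\begin{theorem}\label{th:model}
Define a morphism of operads $\pi\colon\cT(U)\to\cT(V)$, by recursion on weight, and a derivation $d$ of $\cT(V)$ by
\[
\pi(u)=p(u)-\pi(d_+hu),\qquad d(v)=\pi(d_+v)\qquad(u\in U,\ v\in V).
\]
Then $(\cT(V),d)$ is the minimal model of $\cP$.
\end{theorem}

Expanding the recursion expresses $d(v)$ as a finite sum over nested decompositions of the underlying tree. One first applies $d_+$. To each resulting factor one then either applies $p$ and stops, or applies $-d_+h$ and continues.

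\begin{proof}
The operad $\cT(U)$ is freely generated by $V\oplus K\oplus DK$, since this change of generators is triangular with respect to weight. The map $\pi$ is the identity on $V$. For $k\in K$ we have $\pi(k)=0$ and $\pi(Dk)=-\pi(d_+k)+\pi(d_+k)=0$. Therefore $\ker\pi$ is the ideal generated by $K\oplus DK$, which is stable under $D$. The induced differential on $\cT(V)$ sends $v$ to $\pi(Dv)=\pi(d_+v)$, and is decomposable.

Filter both operads by the number of generators in a composite. The filtration is finite on the component of each tree monomial. The map associated to $\pi$ is $\cT(p)\colon(\cT(U),d_0)\to(\cT(V),0)$, a quasi-isomorphism by the K\"unneth formula. So $\pi$ is a quasi-isomorphism. In degree zero it is the identity of $\cT(X)$, so the projection $\cT(V)\to\cP$ is a quasi-isomorphism as well.
\end{proof}

\begin{definition}[Poincar\'e series]
The \emph{Poincar\'e series} of $\cP$ is
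\[
\sB_\cP(z,t)=\sum_{T,i}\dim V_{T,i}\;z^{\wt(T)}t^i,
\]
where $V_{T,i}$ is the part of $V_T$ of homological degree $i$. Its coefficients are the \emph{Betti numbers} of $\cP$.
\end{definition}

We shall often use that $V_T=0$ if some edge of $T$ lies in no relator, since $T$ then has no covers.

\subsection{Stanley--Reisner rings}
For $J\subseteq E(T)$, cut $T$ at the edges outside $J$, and let $V(T,J)$ be the tensor product of the spaces $V_{T'}$ over the pieces $T'$. The component of $T$ in the minimal model is $\bigoplus_JV(T,J)$. The differential has components $d_{J',J}\colon V(T,J)\to V(T,J')$ only for $J'\subsetneq J$. Let $\k[\xi]$ be the polynomial ring with a variable $\xi_e$ for each edge, and put $\xi^J=\prod_{e\in J}\xi_e$.

\begin{proposition}\label{prop:SR}
The modules $\k[\xi]\otimes V(T,J)$, generated in multidegree $J$, together with the maps $\xi^{J\setminus J'}\otimes d_{J',J}$, form the minimal free resolution of $\k[\xi]/(\xi^\rho:\rho\in R(T))$. In particular,
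\begin{equation}\label{eq:hochster}
V_{T,i}\cong H^{|E(T)|-i}(\Delta(T)).
\end{equation}
\end{proposition}

\begin{proof}
In a multidegree with support $J$, this complex is $\bigoplus_{J'\subseteq J}V(T,J')$. That is the tensor product of the components of the minimal model indexed by the pieces of $T$ cut outside $J$. Its homology is $\k$ in degree zero if $J$ contains no relator, and vanishes otherwise. So we have a resolution, and it is minimal because $J'\ne J$. Now \eqref{eq:hochster} is Hochster's formula \cite{Ho} in multidegree $E(T)$.
\end{proof}

Formula \eqref{eq:hochster} is essentially the description of the bar homology in \cite{IV}. Every proper squarefree monomial ideal occurs in Proposition~\ref{prop:SR}: take $T=x(y,\dots,y)$, and let $W$ consist of the subtrees given by the generators of the ideal. Describing minimal models of monomial operads therefore includes Kaplansky's problem of describing minimal resolutions of monomial ideals \cite{EMO}. In particular, the Betti numbers may depend on the characteristic.

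\subsection{The Triangle Lemma}
In this subsection no element of $W$ divides another. A \emph{rewriting system} assigns to each $w\in W$ an element $\varphi(w)\in\cT(X)$ of the same arity. We assume that there is a well-founded partial order on tree monomials, compatible with compositions, for which all monomials of $\varphi(w)$ are less than $w$. The system is \emph{convergent} if the monomials without relators are linearly independent modulo the ideal generated by all $w-\varphi(w)$. For $\rho\in R(T)$, we write $\varphi_\rho(T)$ for the result of rewriting $T$ at $\rho$.

\begin{definition}[Overlap graph]
The graph $G(T)$ has vertex set $R(T)$. Two relators are adjacent if their union is not $E(T)$.
\end{definition}

If $G(T)$ is disconnected, then $T$ is a union of two relators, so this happens for finitely many $T$.

\begin{theorem}\label{th:triangle}
For each $T$ with $R(T)\neq\varnothing$, choose relators $\rho_0,\dots,\rho_m$, one in each connected component of $G(T)$. Then $\dim V_{T,2}=m$. The rewriting system is convergent if and only if all the elements $\varphi_{\rho_0}(T)-\varphi_{\rho_j}(T)$ can be reduced to zero.
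\end{theorem}

Since $V$ is the homology of the indecomposables of any model graded by tree monomials, no such model gives fewer conditions. The criterion is an operadic counterpart of \cite{GM}; earlier criteria for operads are in \cite{BD,MR}.

\begin{proof}
If $T\in W$, then $m=0$ and $V_{T,2}=0$. Otherwise, $U_T$ is the quotient of the acyclic complex $\Lambda(R(T))$ by the span of the sets that are not covers. These sets form a simplicial complex with $1$-skeleton $G(T)$. Hence $V_{T,2}\cong\widetilde H_0(G(T))$.

The stated condition is clearly necessary. Assume it holds, and let $N_T$ be the span of all $T'-\varphi_\rho(T')$ with $T'<T$. We show by induction on weight that $\varphi_\rho(T)-\varphi_{\rho'}(T)\in N_T$ for all $\rho,\rho'\in R(T)$. For the pairs $(\rho_0,\rho_j)$ this follows from the assumption, so it is enough to treat adjacent relators. If they have no common vertex, both terms are congruent modulo $N_T$ to the result of rewriting at both relators. If they have a common vertex, their union is a tree of smaller weight, and the induction hypothesis applies to it.

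Fix one relator $\rho(T)$ in each $T$ that has one. By well-founded induction, the ideal of relations is spanned by the elements $T-\varphi_{\rho(T)}(T)$. In a non-trivial combination of these, a maximal $T$ does not cancel. So the ideal contains no non-zero combination of monomials without relators.
\end{proof}

\section{Where Anick chains survive}

\subsection{Chains for cubic relations}
Suppose that all elements of $W$ have weight two or three. Each relator is then one edge or two adjacent edges.

By a \emph{pair} we mean a finite-dimensional chain complex $C$ with a subcomplex $C'$. There are three basic pairs, named for an edge that is cut, uncut or free:
\begin{itemize}
\item $P_{\mathsf c}$ has $C=\k$ in degree $1$, and $C'=0$;
\item $P_{\mathsf u}$ has $C=C'=\k$ in degree $0$;
\item $P_{\mathsf f}$ has $C=(\k\xrightarrow{\sim}\k)$ in degrees $1$ and $0$, and $C'$ is its part of degree $0$.
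\end{itemize}
By the normal form of filtered complexes over a field \cite{Bar}, every pair is a direct sum of shifts of basic pairs and of a pair that has a contracting homotopy preserving $C'$. The multiplicities are unique. The \emph{multiplicity polynomial} of $P_\tau$ in a pair is the sum of $t^s$ over the summands isomorphic to $P_\tau$ with degrees raised by $s$.

\begin{definition}[Local multiplicities]
Let $\tau\colon E(T)\to\{\mathsf c,\mathsf u,\mathsf f\}$ be a function, and let $v$ be a vertex with upper edges $e_1,\dots,e_m$ and lower edge $e_0$. Consider the faces of $\Delta(T)$ contained in $\{e_0,\dots,e_m\}$ which, for $i\ge1$, contain $e_i$ if $\tau(e_i)=\mathsf u$ and omit $e_i$ if $\tau(e_i)=\mathsf c$. Grade their complex by the number of omitted edges at $v$. The faces containing $e_0$ span a subcomplex, and $\mu_v(\tau)$ is the multiplicity polynomial of $P_{\tau(e_0)}$ in this pair. At the root there is no $e_0$, and $\mu_v(\tau)$ is the Poincar\'e polynomial of the homology of the complex.
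\end{definition}

The polynomial $\mu_v(\tau)\in\mathbb N[t]$ depends only on the relators and the values of $\tau$ at the edges incident to $v$.

\begin{theorem}\label{th:cubic}
If all relations have weight at most three, then
\[
\sum_i\dim V_{T,i}\,t^i=\sum_{\tau\colon E(T)\to\{\mathsf c,\mathsf u,\mathsf f\}}\ \prod_v\mu_v(\tau).
\]
For non-symmetric operads of this kind, $\sB_\cP(z,t)$ is algebraic over $\mathbb Q(z,t)$, and equality of Poincar\'e series is decidable over each fixed field.
\end{theorem}

Thus the role of an Anick chain is played by a tree monomial with a type on each edge and a choice of one of $\mu_v(\tau)|_{t=1}$ summands at each vertex.

\begin{proof}
For an edge $e$, let $E_e$ consist of $e$ and all edges above it. Let $C_e$ be the complex of the faces of $\Delta(T)$ contained in $E_e$, graded by the number of omitted edges of $E_e$. Let $C'_e$ be spanned by the faces containing $e$.

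Consider a vertex $v$ with edges $e_0,\dots,e_m$ as above. Given pairs $C_1,\dots,C_m$, put $C_0=P_{\mathsf f}$. For each relator $\rho\subseteq\{e_0,\dots,e_m\}$, take the subcomplex of $C_0\otimes\dots\otimes C_m$ obtained by replacing $C_i$ with $C'_i$ for all $e_i\in\rho$. Let $\Phi_v(C_1,\dots,C_m)$ be the quotient by the sum of these subcomplexes, made into a pair using the image of $C'_0\otimes C_1\otimes\dots\otimes C_m$.

A relator in $E_{e_0}$ lies either in some $E_{e_i}$ with $i\ge1$ or in $\{e_0,\dots,e_m\}$. This is the only place where we use the bound on weights. It gives
\[
C_{e_0}\cong\Phi_v(C_{e_1},\dots,C_{e_m}).
\]
In each argument, $\Phi_v$ is additive, commutes with shifts, and respects homotopies that preserve the subcomplexes. So it sends contractible summands to contractible summands. On basic pairs it gives the pair in the definition of $\mu_v$. The same holds at the root, with $C_0$ omitted and $C(\Delta(T))$ as the result. Induction from the top of the tree and \eqref{eq:hochster} prove the formula.

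For a non-symmetric operad, the relators at $v$ are determined by the labels of $v$ and its neighbours, and by the inputs through which they are joined. Fix generators $x,x'$, an input of $x$ and a type $\tau_0$. Graft a tree monomial $T'$ with root $x'$ into that input along an edge $e$. Multiply $z^{\wt(T')}$ by the multiplicity polynomial of $P_{\tau_0}$ in $C_e$, and sum over $T'$. This gives a finite vector $Y$ of series. By the recursion above, $Y=zF(Y)$ for a computable polynomial map $F$ with coefficients in $\mathbb N[t]$, and $\sB_\cP$ is a polynomial in $z$, $t$ and $Y$. Solutions of such proper systems in commuting variables are algebraic, and their equality is decidable \cite{KS}.
\end{proof}

For example, take one binary generator, all monomials of weight three as relations, and Sk\"oldberg's tree $((a_1a_2)((a_3a_4)(a_5a_6)))a_7$. The three edges below the top vertices must have type $\mathsf f$. The edge below $(a_3a_4)(a_5a_6)$ has type $\mathsf c$ with multiplicity $t$, or type $\mathsf u$ with multiplicity $t^2$. The edge at the root then has type $\mathsf u$ with multiplicity $t^2$, or type $\mathsf c$ with multiplicity $t$, respectively. The root contributes $1$ or $t$. The total is $t^3+t^4$, in agreement with the computation reported in \cite{DT}.

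\subsection{Finite generation}
Now let $\cP$ be non-symmetric, with relations of weight at most $m$, where $m$ is arbitrary. The \emph{height} of a tree is the largest number of vertices on a path going up from the root.

\begin{definition}[Spine algebra]
A \emph{letter} is a tree monomial of height between $1$ and $m$, without relators, in which one leaf attached to the root vertex is marked. For a word $u=s_1\cdots s_n$ in letters, $T(u)$ is obtained by grafting each $s_{i+1}$ into the marked leaf of $s_i$. The $n-1$ new edges form the \emph{spine}. The \emph{spine algebra} $A_\cP$ is the associative algebra generated by the letters, with relations $u=0$ whenever $T(u)$ has a relator.
\end{definition}

A relator meets at most $m$ consecutive letters, so $A_\cP$ is a finitely presented monomial algebra.

\begin{theorem}\label{th:finite}
The minimal model of $\cP$ is finitely generated if and only if $A_\cP$ has finite global dimension. This property is decidable and does not depend on $\k$.
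\end{theorem}

\begin{proof}
The bar complex of $A_\cP$ in the grade $u$ is the complex of those faces of $\Delta(T(u))$ which contain all edges outside the spine. Call it $B_u$. The global dimension is finite if and only if $B_u$ is acyclic for all long words $u$. This says that there are finitely many Anick chains, that is, that the finite graph of chains has no cycle reachable from a generator \cite{An86,Ufn}. That condition is decidable and independent of $\k$.

Suppose that $B_u$ is acyclic for $|u|\ge N$. All but finitely many tree monomials $T$ have a path from the root to a leaf with $n\ge N$ vertices. Filter $C(\Delta(T))$ by the number of edges of a face that lie outside this path. The associated graded complex splits according to the set $A'$ of such edges. For fixed $A'$, let $s_i$ be the subtree joined to the $i$-th vertex of the path by the edges of $A'$, truncated at height $m$. Truncation loses no relator that meets the path, so the summand of $A'$ is a shift of $B_{s_1\cdots s_n}$. Therefore $V_T=0$.

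Conversely, suppose that $V_T=0$ for $\wt(T)\ge N$, and let $|u|\ge N$. For disjoint sets $F,G$ of edges of $T(u)$ outside the spine, let $C(F,G)$ be the complex of faces that contain $F$ and avoid $G$. The complex $C(\varnothing,G)$ is the tensor product of the complexes $C(\Delta(T'))$ over the pieces $T'$ of $T(u)$ cut at $G$. It is acyclic, because the piece containing the spine has weight at least $N$. The exact sequences
\[
0\to C(F\cup\{e\},G)\to C(F,G)\to C(F,G\cup\{e\})\to0
\]
show, by induction on $|F|$, that every $C(F,G)$ is acyclic. One of these complexes is $B_u$.
\end{proof}

\section{Turing machines and quartic relations}\label{sec:machines}

\subsection{Machines and their cycles}
Fix a finite alphabet $\Sigma$, and put $\widehat\Sigma=\Sigma\sqcup\{\vdash,\dashv\}$. For $w\in\Sigma^*$ we write $n=|w|+2$ and ${\vdash}w{\dashv}=a_1\cdots a_n$.

\begin{definition}[Machine]
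A \emph{machine} consists of finite non-empty sets $Q$ and $\Gamma$, and partial functions
\[
\delta_a\colon Q\times\Gamma\to Q\times\Gamma\times\{+,-\}\qquad(a\in\widehat\Sigma),
\]
where $\delta_\vdash$ never gives the direction $-$ and $\delta_\dashv$ never gives $+$. A \emph{configuration} on input $w$ consists of a state, a word in $\Gamma^n$ and a head position $i\in\{1,\dots,n\}$. One step applies $\delta_{a_i}$, if it is defined, to change the state, overwrite cell $i$ and move the head by one cell. We write $c(w)$ for the number of cycles in the resulting directed graph on all configurations.
\end{definition}

\begin{lemma}\label{lem:cycles}
If $L\subseteq\Sigma^*$ is decidable in deterministic linear space, there is a machine with $c(w)=1$ for $w\in L$ and $c(w)=0$ otherwise. It can be constructed from a linear bounded automaton deciding $L$.
\end{lemma}

\begin{proof}
Let $M_0$ decide $L$ within the $n$ cells. Write its configurations as words in $\Gamma_0^n$, with the state recorded in the scanned cell. Its run on $w$ has fewer than $|\Gamma_0|^n$ steps. The new machine has one track for such a word and a second track for an $n$-digit counter in base $|\Gamma_0|$.

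The machine works in rounds, each a fixed sequence of sweeps across the whole tape, starting at the left end in a fixed state. In a round it halts if the first track is not a configuration of $M_0$, or is a rejecting one. If the configuration is accepting, it restores the initial configuration and sets the counter to zero. Otherwise it performs one step of $M_0$ and increases the counter, halting if the step is undefined or the counter overflows.

From any configuration, the machine halts or reaches the start of a round. The counter cannot increase forever, so every cycle passes through the start of a round with the initial configuration of $M_0$ and the zero counter. That configuration lies on a cycle exactly when $w\in L$.
\end{proof}

\subsection{A complex that counts cycles}
We divide each step of a machine into three moves, each changing one cell. The set $S$ of \emph{symbols} consists of the \emph{passive} symbols $\gamma^\tr,\gamma^\tl$, the \emph{heads} $(q,\gamma)$ and the \emph{messengers} $[q,\gamma]^+,[q,\gamma]^-$, for $q\in Q$ and $\gamma\in\Gamma$. The triangle points towards the head. Heads and messengers are called \emph{active}. A head is \emph{halting} for $a$ if $\delta_a$ is undefined on it.

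For adjacent cells with letters $a,a'$, the following ordered pairs of symbols are \emph{allowed}:
\begin{itemize}
\item a symbol $\gamma^\tr$ followed by any symbol not of the form $\beta^\tl$;
\item any symbol not of the form $\gamma^\tr$ followed by a symbol $\beta^\tl$;
\item $(q,\gamma)$ followed by $[q',\beta]^+$, if $\delta_a(q,\gamma)$ has state $q'$ and direction $+$;
\item $[q',\beta]^-$ followed by $(q,\gamma)$, if $\delta_{a'}(q,\gamma)$ has state $q'$ and direction $-$.
\end{itemize}
The \emph{rules} for a cell with letter $a$ are:
\begin{enumerate}
\item $\gamma^\tl\to[q,\gamma]^+$ and $\gamma^\tr\to[q,\gamma]^-$, for all $q$ and $\gamma$;
\item $(q,\gamma)\to\beta^\tr$ if $\delta_a(q,\gamma)=(q',\beta,+)$, and $(q,\gamma)\to\beta^\tl$ if $\delta_a(q,\gamma)=(q',\beta,-)$;
\item $[q,\gamma]^\pm\to(q,\gamma)$.
\end{enumerate}

\begin{definition}[The family of an input]
The convex family $\cS_w$ consists of the subsets $A=A_1\sqcup\dots\sqcup A_n$ of $\{1,\dots,n\}\times S$ such that:
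\begin{enumerate}[label=(\alph*)]
\item any two distinct symbols of $A_i$ are related, in some direction, by a rule for $a_i$;
\item all pairs in $A_i\times A_{i+1}$ are allowed, $A_1$ contains no $\gamma^\tl$, and $A_n$ contains no $\gamma^\tr$;
\item each $A_i$ contains a symbol which is not a halting head for $a_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:complex}
The spaces $H^n(\cS_w)$ and $H^{n+1}(\cS_w)$ have dimension $c(w)$, and $H^j(\cS_w)=0$ for all other $j$.
\end{lemma}

\begin{proof}
Call a word in $S^n$ \emph{valid} if it satisfies (b). Such a word consists of symbols $\gamma^\tr$, then a non-empty block of active symbols, then symbols $\gamma^\tl$. The block is a single head, a single messenger, or a head with one messenger on the side to which it moves. Draw an \emph{arrow} from a valid word to another if the second is obtained by applying one rule.

If the block is a single head, only rule (1) can give a valid word. It must create the messenger prescribed by the head, so it applies in exactly one way, unless the head is halting. If the block is a head with a messenger, only rule (2) gives a valid word. If it is a single messenger, only rule (3) does. Hence a valid word has exactly one outgoing arrow, unless it contains a halting head, in which case it has none and we call it \emph{terminal}.

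Words whose block is a single head are the configurations of the machine. Three consecutive arrows starting at such a word perform one step, and every valid word reaches such a word in at most two arrows. So the graph of arrows has $c(w)$ cycles. None has length three, because a step moves the head.

Let $A\in\cS_w$. Every choice of one symbol from each $A_i$ is a valid word. If two of the $A_i$ had more than one element, some word would have two outgoing arrows. If some $A_i$ had three elements, three words would be pairwise joined by arrows, giving two arrows from one word or a cycle of length three. So $A$ is a non-terminal word, or the union of the two ends of an arrow. Conversely, all these sets belong to $\cS_w$.

Order the generators of the exterior algebra cell by cell. The two ends of an arrow then occur with opposite signs. Identify arrows with their sources. Up to the signs of basis vectors, $C(\cS_w)$ becomes the endomorphism
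\[
g\longmapsto\bigl(\omega\mapsto g(\omega)-g(\omega')\bigr)
\]
of the space of functions on non-terminal words. Here $\omega'$ is the successor of $\omega$, and $g$ is extended by zero to terminal words. A function in the kernel is constant along trajectories and vanishes on those that terminate. So it is freely determined by one value for each cycle. The cokernel has the same dimension as the kernel.
\end{proof}

\subsection{Simulation by minimal models}
We can now prove the main result.

\begin{theorem}\label{th:main}
Let $L\subseteq\Sigma^*$ be decidable in deterministic linear space. There exist an integer $r$ and non-symmetric monomial operads $\cP^+$ and $\cP^-$, with equally many generators, all of arity $r$, and with relations of weight at most four, such that over every field
\begin{equation}\label{eq:main}
\sB_{\cP^+}(z,t)-\sB_{\cP^-}(z,t)=(1+t)\sum_{w\in L}z^{r(|w|+2)}\,t^{(r-2)(|w|+2)-1}.
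\end{equation}
Moreover, there are tree monomials $T_w$ in the generators of $\cP^+$, computable from $w$ in linear time, such that $V_{T_w}\ne0$ if and only if $w\in L$. The presentations can be computed from a linear bounded automaton deciding $L$.
\end{theorem}

\begin{proof}
Take the machine of Lemma~\ref{lem:cycles} and its set of symbols $S$.

\smallskip\noindent\emph{The presentations.}
Let $Z=S\sqcup\{\star,\diamond\}$ and $r=|Z|+1$. The inputs of every generator are indexed by $\{0\}\sqcup Z$, and we call the elements of $Z$ \emph{slots}. For $J\subseteq Z$ put $\sgn(J)=(-1)^{|Z\setminus J|}$. The generators are $y$ and
\[
x_{a,J,\varepsilon}\qquad(a\in\widehat\Sigma,\ J\subseteq Z,\ \varepsilon=\pm1),
\]
with two restrictions. For $a={\vdash}$ we keep only $\varepsilon=\sgn(J)$. For $a={\dashv}$ we keep only $\varepsilon=+1$ in $\cP^+$, and only $\varepsilon=-1$ in $\cP^-$.

A vertex $x_{a,J,\varepsilon}$ is \emph{filled} at a slot $s$ if $s\in J$ and a vertex $y$ is grafted into that slot. A \emph{link} is an edge joining the input $0$ of $x_{a,J,\varepsilon}$ to a vertex $x_{a',J',\varepsilon'}$ above it, where
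\[
a\ne{\dashv},\qquad a'\ne{\vdash},\qquad\varepsilon'=\varepsilon\sgn(J').
\]
The relations of each operad are all the tree monomials in its generators of the following five forms:
\begin{enumerate}[label=(R\arabic*)]
\item a vertex with $a={\vdash}$ filled at some $\gamma^\tl$, or a vertex with $a={\dashv}$ filled at some $\gamma^\tr$ or at $\diamond$;
\item a vertex filled at two distinct symbols not related by a rule for $a$;
\item a vertex filled at $\star$ and at a symbol which is not a halting head for $a$;
\item a link whose lower vertex is filled at $\diamond$;
\item a link whose lower and upper vertices are filled at symbols $s$ and $s'$ respectively, where $(s,s')$ is not allowed for $(a,a')$.
\end{enumerate}
Their weights are $2$, $3$, $3$, $3$ and $4$.

\smallskip\noindent\emph{Cancellation of incomplete trees.}
If $V_T\ne0$, each edge of $T$ lies in a relator, so it is a link or fills a slot. Apart from the generator $y$, which is common to both operads, $T$ is therefore a chain of vertices $x_{a_i,J_i,\varepsilon_i}$, $1\le i\le n$, joined by links and filled at some sets of slots $I_i\subseteq J_i$. The letter $\vdash$ can occur only at the bottom, and $\dashv$ only at the top. The weight of $T$ and the complex $\Delta(T)$ depend only on the sequence of pairs $(a_i,I_i)$. By \eqref{eq:hochster}, so does the contribution of $T$ to the Poincar\'e series. There are three cases.

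Chains without $\dashv$ are the same for both operads, and cancel in the difference.

For chains with $\dashv$ but without $\vdash$, reversing all the signs $\varepsilon_i$ is a bijection between those of $\cP^+$ and those of $\cP^-$. It preserves all $(a_i,I_i)$, so these chains cancel too.

For chains with both letters, $a_1\cdots a_n={\vdash}w{\dashv}$ for some $w$. Fix $w$ and the sets $I_i$. The sets $J_i\supseteq I_i$ can be chosen freely, and they determine $\varepsilon_i=\sgn(J_1)\cdots\sgn(J_i)$. The chain belongs to $\cP^+$ or to $\cP^-$ according to the sign $\varepsilon_n$. Hence the common contribution of these chains enters the difference with coefficient
\[
\prod_{i=1}^n\ \sum_{I_i\subseteq J\subseteq Z}\sgn(J).
\]
This equals $1$ if all $I_i=Z$, and $0$ otherwise.

Let $T_w$ be the chain with letters ${\vdash}w{\dashv}$, with all $I_i=J_i=Z$ and all $\varepsilon_i=+1$. It has weight $rn$. We have proved that
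\[
\sB_{\cP^+}-\sB_{\cP^-}=\sum_{w\in\Sigma^*}\sum_i\dim V_{T_w,i}\;z^{rn}t^i.
\]

\smallskip\noindent\emph{Homology of complete trees.}
The edge at the slot $\diamond$ of the top vertex of $T_w$ belongs to no face, by (R1). Call all the other edges at slots $\star$ and $\diamond$ \emph{guards}. Each relator containing a guard consists of that guard and one other edge, which we call a \emph{partner} of the guard. The partners of $\star$ at the $i$-th vertex are the edges at the symbols that are not halting heads for $a_i$. The only partner of $\diamond$ is the link above its vertex. No partner is a guard.

The faces that contain a partner of every guard span a subcomplex of $C(\Delta(T_w))$. Filter the quotient by the number of edges of a face that are not guards. The associated graded complex splits according to the set $A'$ of those edges. The summand of $A'$ is the exterior algebra on the guards with no partner in $A'$. There is at least one such guard, so the summand is acyclic. The subcomplex therefore computes the cohomology.

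A face in the subcomplex contains all $n-1$ links and no guards. Its remaining edges form a subset of $\{1,\dots,n\}\times S$. For that subset, (R2) imposes condition (a), (R1) and (R5) impose (b), and the guards $\star$ impose (c). There are no other constraints. Thus
\[
H^j(\Delta(T_w))\cong H^{j-n+1}(\cS_w).
\]
By Lemmas \ref{lem:cycles} and \ref{lem:complex}, this is one-dimensional if $w\in L$ and $j\in\{2n-1,2n\}$, and zero otherwise. The tree $T_w$ has $rn-1$ edges. By \eqref{eq:hochster}, these classes are generators of degrees $(r-2)n$ and $(r-2)n-1$, which completes the proof.
\end{proof}

\subsection{Binary generators}
At the cost of longer relations, the construction can be carried out with very few generators.

\begin{proposition}\label{prop:binary}
Let $\cP=\cT(X)/(W)$ have all generators of arity $r$.
\begin{enumerate}
\item One can construct a monomial operad $\cP'$ with two binary generators such that
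\[
\sB_{\cP'}(z,t)=2z+\sB_\cP(z^N,t)-|X|z^N,
\]
where $N$ depends only on $|X|$ and $r$.
\item One can construct a monomial operad $\cP'$ with one binary generator, and a map $T\mapsto T'$ on tree monomials computable in linear time, such that $V_{T'}(\cP')\cong V_T(\cP)$ whenever $\wt(T)\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases we replace each generator by a binary tree, its \emph{block}, with $r$ leaves designated as inputs. The other leaves are never used for grafting. This defines $T\mapsto T'$, and the relations of $\cP'$ are the images of the elements of $W$.

Suppose that the only occurrences of blocks in $T'$ are those coming from the vertices of $T$. Then relators of $T'$ correspond bijectively to relators of $T$. If $\wt(T)\ge2$, covers correspond to covers, since a relator containing an edge contains both of its endpoints. So the complexes $(U_T,d_0)$ and $(U_{T'},d_0)$ are isomorphic, and $V_{T'}\cong V_T$.

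For (1), call the generators $\alpha$ and $\beta$, and put $m=\max(|X|,r)$ and $N=m+4$. The block of the $j$-th generator is the left comb labelled, from the root upwards, by $\alpha^2\beta^j\alpha\beta^{m+1-j}$. Its inputs are the right leaves of its first $r$ vertices. These words end in $\beta$ and contain $\alpha^2$ only at the start. Hence no non-empty proper prefix of one is a suffix of another, or of itself. So in any binary tree monomial, two occurrences of blocks with a common vertex coincide. This gives the supposition above.

It also shows that a binary tree monomial of weight at least two which has a cover is partitioned into blocks, joined through designated inputs. It therefore equals $T'$ for a unique $T$ of weight at least two. The formula follows.

For (2), the block of the $j$-th generator is the left comb with $r+|X|$ vertices, with one extra vertex grafted on the right of its vertex number $r+j$. Its inputs are again the right leaves of the first $r$ vertices. In $T'$, every maximal chain of left edges is either one of these combs or a single extra vertex. An occurrence of a block must therefore be aligned with a comb, and the position of the extra vertex identifies the generator.
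\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:main}
Over any field, the following hold for finitely presented non-symmetric monomial operads.
\begin{enumerate}
\item There is an operad $\cP$ for which $\sB_\cP(z,1)$ satisfies no non-trivial algebraic differential equation over $\mathbb C(z)$.
\item No algorithm decides, given two presentations, whether the operads have the same Betti numbers.
\item There is an operad with one binary generator for which it is $\mathsf{PSPACE}$-complete to decide whether a given tree monomial carries a generator of the minimal model.
\end{enumerate}
Statements \textup{(1)} and \textup{(2)} hold for operads with relations of weight at most four, and also for operads with two binary generators.
\end{corollary}

\begin{proof}
(1) Take a one-letter alphabet, and let $L$ consist of the words $w$ for which $|w|+2$ is a power of two. At $t=1$, the right-hand side of \eqref{eq:main} is $2\sum_{j\ge1}z^{r2^j}$. The series $\sum_jz^{2^j}$ is differentially transcendental \cite{Mo}, and substituting a power of $z$ preserves this property. Differentially algebraic series form a ring, so at least one of $\cP^+$ and $\cP^-$ is as required.

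(2) Given a Turing machine $M$, let $L$ consist of the words $w$ such that $M$ halts on the empty tape within $|w|$ steps. A linear bounded automaton for $L$ can be computed from $M$. By \eqref{eq:main}, the operads $\cP^\pm$ have the same Betti numbers exactly when $M$ never halts.

Proposition~\ref{prop:binary}(1) replaces $z$ by $z^N$ in \eqref{eq:main}, so both arguments work with two binary generators.

(3) The language of true quantified Boolean formulas is $\mathsf{PSPACE}$-complete \cite{SM} and is decidable in linear space. Theorem~\ref{th:main} and Proposition~\ref{prop:binary}(2) give hardness. Conversely, $C(\Delta(T))$ is given by matrices of exponential size with entries $0,\pm1$ computable in polynomial time. The rank of such a matrix over the prime field is computable in space polylogarithmic in its size \cite{Mu}. So the problem belongs to $\mathsf{PSPACE}$.
\end{proof}

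Suppose that the generators of a minimal model were counted by decorations of trees from a finite set, subject to rules of bounded range. The argument at the end of the proof of Theorem~\ref{th:cubic} would then make $\sB_\cP(z,1)$ algebraic. So Corollary~\ref{cor:main}(1) excludes every such analogue of Anick chains. By Theorem~\ref{th:cubic}, weight four cannot be lowered in (1) or in (2).

\section{Analogues and open questions}

\subsection{Shuffle operads and symmetric operads}
The symmetrisation of a non-symmetric operad has components $\cP(n)\otimes\k S_n$. This functor is exact and preserves free operads, so it preserves minimal models and multiplies the Betti numbers in arity $n$ by $n!$. The symmetrisation of a monomial operad is a finitely presented monomial shuffle operad. Parts (1) and (2) of Corollary~\ref{cor:main} therefore hold for shuffle operads and for symmetric operads, with exponential generating series in place of ordinary ones.

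\subsection{Binary operads}
The threshold between weights three and four is established here with generators of unrestricted arity. Our binary examples have much longer relations, and we do not know whether Poincar\'e series of binary operads with relations of weight four are always algebraic. We also do not know whether parts (1) and (2) of Corollary~\ref{cor:main} hold with a single binary generator. In that case, blocks can overlap in unintended ways inside other tree monomials, and the cancellation in the proof of Theorem~\ref{th:main} does not control those contributions.

\end{document}
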